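\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\spec}{{\rm spec}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Topological eigenvalues of non-hermitian Hamiltonians:\\
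the non-Bloch bulk-boundary correspondence in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-Bloch bulk-boundary correspondence is proved for the eigenvalues of finite two-dimensional non-hermitian Hamiltonians. If the non-Bloch Chern number of a loop of complex energies is non-zero, then a sample of linear size $N$ with any local boundary condition has of order $N$ eigenvalues near the loop, once it is subject to a generic magnetic field or to random hopping. These perturbations may be exponentially weak in $N$. Neither a line gap nor translation invariance is needed. For periodic Hamiltonians, the Chern number is the only obstruction to a stably gapped boundary. Some genericity is necessary, because every hermitian Chern insulator has local non-hermitian boundary conditions without any eigenvalue near the loop.
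\hfill MSC2020: 15B05, 47A10, 81Q12, 81V70
\end{abstract}

\section{Overview}

The subject of this work is the spectrum of large finite pieces of a non-hermitian lattice Hamiltonian $H$ on $\ell^2(\ZM^2,\CM^L)$. For hermitian $H$, a gap with non-zero Chern number fills with edge spectrum as soon as a boundary is present \cite{Hat,KRS,EG,DZ}. Yao, Song and Wang \cite{YSW} observed numerically that the skin effect deprives the Chern numbers of non-hermitian Bloch bands of this role. They proposed that the edge eigenvalues of squares, discs and other finite samples are governed instead by a Chern number computed at complex quasi-momenta. This {\it non-Bloch bulk-boundary correspondence} was formulated for general lattice models in terms of amoebas by Wang, Song and Wang \cite{WSW}, and it is one of the central predictions of the field.

In dimension one there is a rigorous theory. Koekenbier and Schulz-Baldes \cite{KS1} rederived Widom's description \cite{Wid1} of the asymptotic spectra of block Toeplitz matrices (see \cite{KS2} for singular blocks). They also showed that winding numbers of a rescaled symbol force chiral chains to have eigenvalues near zero. Their tools are a transfer matrix of fixed size and Widom's determinant formula, and neither is available in dimension two. There, topological methods cover bulk Hamiltonians with a line gap \cite{KSUS,CKS}, as well as half-space operators and singular values \cite{Sir}. For a finite sample such methods yield quasimodes, and quasimodes of a non-normal matrix need not lie near eigenvalues \cite{TE}. The difficulty is a real one, since edge modes have a skin effect of their own \cite{LLG}, and Sirker \cite{Sir} argues that a correspondence cannot be based on eigenvalues at all. We know of no earlier general result by which a bulk invariant forces a finite two-dimensional non-normal sample to have an eigenvalue in the gap, even if all non-hermitian terms sit at the boundary.

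This paper proves such a result and shows where its limits lie. The $L\times L$ blocks of an operator are denoted by $H_{x,y}$ with $x,y\in\ZM^2$, and $M\geq 1$ is a constant.

\medskip
\noindent{\bf Hypothesis A:} {\it $\|H_{x,y}\|\leq M$ for all $x,y$, and $H$ has range $M$, that is, $H_{x,y}=0$ for $|x-y|>M$.}
\medskip

\noindent For $\mu\in\RM^2$ define the scaled operator by $(H^\mu)_{x,y}=e^{\mu\cdot(y-x)}H_{x,y}$. On a finite set this is a similarity transformation, while on $\ZM^2$ it changes the spectrum. Consider the open set
$$
\Rr\;=\;\big\{(E,\mu)\in\CM\times\RM^2\,:\,H^\mu-E\mbox{ is invertible}\big\}
$$
and its connected component $\Rr_\infty$ containing the points $(E,0)$ with $|E|>\|H\|$. A {\it gap loop} is a closed piecewise $C^1$ curve $\Gamma$ in $\Rr_\infty$, and $\gamma\subset\CM$ denotes the curve of its energies. As $\mu$ may vary along $\Gamma$, no single $H^\mu$ needs to have a gap along $\gamma$. Let $A=H^\mu-E$, $G=A^{-1}$ and $(\nabla_kA)_{x,y}=(y-x)_kA_{x,y}$. The {\it non-Bloch Chern number} of $\Gamma$ is
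\begin{equation}
\label{eq-Nu}
\nu(\Gamma)\;=\;\lim_{\ell\to\infty}\,\frac{-1}{2\ell^2}\sum_{x\in\{1,\ldots,\ell\}^2}\oint_\Gamma dE\;\tr\big(G\,\nabla_1A\,G\,\nabla_2A\,G-G\,\nabla_2A\,G\,\nabla_1A\,G\big)_{x,x}\;.
\end{equation}
Proposition~\ref{prop-Streda} shows that the limit exists and is an integer. For translation invariant $H$ with symbol $h(z)=\sum_vH_{0,v}z^v$, it is the three-dimensional winding number
\begin{equation}
\label{eq-W3}
\nu(\Gamma)\;=\;\frac{-1}{24\pi^2}\int_{\Gamma\times\TM^2}\tr\big((\mathfrak a^{-1}d\mathfrak a)^3\big)\;,\qquad \mathfrak a(E,\mu,k)=h(e^{\mu+\imath k})-E\;.
\end{equation}
The admissible $\mu$ are then those in the central hole of the amoeba used in \cite{WSW}, see Section~\ref{sec-Amoeba}. For constant $\mu$, \eqref{eq-W3} is the known Green function formula \cite{IM} for the Chern number of the bands of $H^\mu$ enclosed by $\gamma$, up to the sign convention.

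Set $Q_N=\{-N,\ldots,N\}^2$. A {\it sample of size $N$} is a matrix $H_\Omega$ on $\ell^2(\Omega,\CM^L)$, where $\Omega\supset Q_N$ is finite, which obeys Hypothesis A as well as the following condition with some $\epsilon\geq0$.

\medskip
\noindent{\bf Hypothesis B:} {\it There is a set $\partial\subset\Omega\setminus Q_N$ of at most $MN$ sites which contains every site of $\Omega$ having a nearest neighbor outside $\Omega$, and $\|(H_\Omega)_{x,y}-H_{x,y}\|\leq\epsilon$ unless both $x$ and $y$ lie in $\partial$.}
\medskip

\noindent This covers dilations of any Lipschitz domain, arbitrary bounded local terms in a boundary layer of fixed width, and weak disorder in the bulk.

Next let us introduce weak magnetic fields. Given $n\in\NM$, put $m=n^2$ and $\ell=\lfloor N/(4n)\rfloor$. Let $S_1,\ldots,S_m$ be the translates of the square $[0,\ell]^2\subset\RM^2\cong\CM$ by the vectors in $2\ell\{0,\ldots,n-1\}^2$. For any operator $K$ and $\tau\in\CM^m$ set
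\begin{equation}
\label{eq-Flux}
K(\tau)_{x,y}\;=\;e^{\sum_j\tau_ja_j(x,y)}K_{x,y}\;,\qquad a_j(x,y)\;=\;\frac{1}{2\pi\ell^2}\int_{S_j}d^2\eta\;{\rm Arg}\Big(\frac{y-\eta}{x-\eta}\Big)\;.
\end{equation}
For real $\theta$, the matrix $H_\Omega(\imath\theta)$ describes the sample with a flux $\theta_j$ spread uniformly over $S_j$. The field strength is thus of order $N^{-2}$. Eigenvalues are always counted with algebraic multiplicity.

\begin{theorem}
\label{thm-Main}
Suppose {\rm Hypothesis A} and let $\Gamma$ be a gap loop with $\nu(\Gamma)\neq0$. Then there is an $\epsilon>0$ with the following property. For every open $U\supset\gamma$ there are $n,N_0\in\NM$ and $c>0$ such that every sample of size $N\geq N_0$ satisfies
$$
{\rm Leb}\big\{\theta\in[-\pi,\pi]^m\,:\,H_\Omega(\imath\theta)\mbox{ has fewer than }cN\mbox{ eigenvalues in }U\big\}\;\leq\;e^{-cN}\;.
$$
\end{theorem}

The order $N$ is exact, since for small $U$ there are never more than $CN$ such eigenvalues (Corollary~\ref{coro-L1}). Because the exceptional set is so small, exponentially weak fields already suffice. For the same reason the field can be traded for disorder. Call the pair $((H_\Omega)_{x,y},(H_\Omega)_{y,x})$ with $x\neq y$ a {\it bond variable}.

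\begin{theorem}
\label{thm-Random}
Let $H$, $\Gamma$, $\epsilon$ and $U$ be as in {\rm Theorem~\ref{thm-Main}}. There is a $c>0$ such that the following holds for large $N$. Let $H_\Omega$ be a random sample of size $N$ on a fixed set $\Omega$, whose bond variables are independent of each other and of the diagonal blocks. Suppose that the law of each bond variable changes by at most $\omega|\varphi|$ in total variation under $(b,b')\mapsto(e^{\imath\varphi}b,e^{-\imath\varphi}b')$. Then $H_\Omega$ has at least $cN$ eigenvalues in $U$, with probability at least $1-(1+\omega)e^{-cN}$.
\end{theorem}

For instance, the bonds may carry independent phases uniformly distributed in $[-\sigma,\sigma]$, or their entries may be perturbed by independent variables uniformly distributed in a disc of radius $\sigma$. In both cases $\omega=\Oo(\sigma^{-1})$, so that $\sigma$ can be anything between $e^{-cN/2}$ and a small constant. It follows in Section~\ref{sec-Amoeba} that the limiting edge spectrum joins the bands across the gap. The next two results show that neither the Chern number nor the genericity can be dispensed with. In both of them, $M$ is enlarged to a constant independent of $N$.

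\begin{theorem}
\label{thm-Converse}
Let $H$ be translation invariant and $\Gamma$ a gap loop with $\nu(\Gamma)=0$ whose energies traverse a Jordan curve $\gamma$ once. Then there are $M$, $\epsilon'>0$ and an open $U\supset\gamma$ such that for all large $N$ there is a square sample of size $N$, with $\epsilon=0$, which has no eigenvalue in $U$. This persists under all perturbations of range $M$ with blocks of norm at most $\epsilon'$.
\end{theorem}

\begin{theorem}
\label{thm-Tuned}
Let $H=H^*$ satisfy {\rm Hypothesis A} and let $\gamma$ be a circle with real center which does not meet $\spec(H)$. Then there are $M$ and an open $U\supset\gamma$ such that for all large $N$ there is a square sample of size $N$, with $\epsilon=0$, which has no eigenvalue in $U$.
\end{theorem}

Theorem~\ref{thm-Tuned} holds for any value of the Chern number. Hence a tuned non-hermitian boundary can remove all the edge eigenvalues of a hermitian Chern insulator from a neighborhood of $\gamma$, and by Theorem~\ref{thm-Main} an exponentially weak field brings back $cN$ of them. Three questions are not settled here: whether $\theta=0$ can be exceptional for a clean Dirichlet sample, whether on-site disorder alone suffices in Theorem~\ref{thm-Random}, and what happens on the other components of $\Rr$.

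Let us outline the proof of Theorem~\ref{thm-Main}. The characteristic polynomial of $H_\Omega(\tau)$ is divided by a bulk factor, leaving a function $f(E,\tau)$ of size $e^{\Oo(N)}$. It is multivalued in $E$. By the argument of Laughlin and St\v{r}eda \cite{Lau,Str}, continuation along $\Gamma$ multiplies it essentially by $e^{-\nu\sum_j\tau_j}$. Next, $f$ would be $2\pi\imath$-periodic in $\tau_j$ were it not for paths running from the boundary to $S_j$. Such paths are exponentially suppressed, but so may be $f$, and they cannot be neglected. Visiting {\it all} $m$ squares, however, costs a factor $e^{-c\sqrt m\,N}$. This makes $f$ an approximate solution of a differential equation in $\tau$ with constant coefficients. If $f$ had only $o(N)$ zeros near $\gamma$, the differential operators approximately annihilating $f$ would form a proper ideal invariant under $\partial_j\mapsto\partial_j-\nu$, and this is impossible. The use of subharmonic limits for Toeplitz eigenvalues goes back to \cite{Hir,Wid1}, and the principle that a dominant term stays dominant in a zero-free region also underlies \cite{Sok}.

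Section~\ref{sec-Setup} collects basic estimates and Section~\ref{sec-Chern} treats the Chern number. The function $f$ is studied in Section~\ref{sec-Det}. Theorems~\ref{thm-Main} and \ref{thm-Random} are proved in Section~\ref{sec-Eigen}, and Theorems~\ref{thm-Converse} and \ref{thm-Tuned} in Section~\ref{sec-Gapped}. Section~\ref{sec-Appl} returns to the physical picture and to the model of \cite{YSW}.

\section{Set-up and basic estimates}
\label{sec-Setup}

Throughout, $\|K\|_\infty=\sup_{x,y}\|K_{x,y}\|$ and $\|K\|_1$ is the trace norm. Constants $C,c$ may depend on $H$, $\Gamma$, $M$ and $U$, but never on $N$ or on the sample. They do not depend on $n$ either, unless this is shown by an index. How large $N$ has to be may depend on $n$.

\subsection{Scaled resolvents and samples}

Let $M_1\geq1$ bound the norm of all operators of range $M$ with $\|K\|_\infty\leq2M$, and put $E_0=-4M_1$. Fix a gap loop $\Gamma$, a piecewise $C^1$ path $\Gamma_0$ in $\Rr_\infty$ from $(E_0,0)$ to the initial point of $\Gamma$, and a compact neighborhood $\Kk\subset\Rr_\infty$ of $\Gamma_0\cup\Gamma$.

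\begin{lemma}
\label{lem-CT}
There are $\epsilon\in(0,\frac13)$ and $\alpha>0$ such that the following holds for all $H'$ of range $M$ with $\|H'-H\|_\infty\leq3\epsilon$. For $(E,\mu)$ in $\Kk$ or on the ray $(-\infty,E_0]\times\{0\}$, the operator $A=(H')^\mu-E$ has an inverse $G$ with
$$
\|G_{x,y}\|\;\leq\;C\,(1+|E|)^{-1}e^{-\alpha|x-y|}\;.
$$
Moreover, $e^{\mu\cdot(x-y)}G_{x,y}$ is locally independent of $\mu$.
\end{lemma}

\Proof This is the argument of Combes and Thomas \cite{CT}. For small $\epsilon$ and $\alpha$, a Neumann series shows that $(H')^{\mu+\mu'}-E$ has an inverse of norm at most $C(1+|E|)^{-1}$ for all complex $\mu'$ with $|\mu'|\leq\alpha$. For imaginary $\mu'$ its blocks are $e^{\mu'\cdot(y-x)}G_{x,y}$, and by analyticity this holds for all these $\mu'$. Both claims follow. \eop

This fixes the $\epsilon$ of Theorem~\ref{thm-Main}. By the Schur test, the part of $G$ formed by the blocks with $|x-y|\geq d$ has norm at most $C(1+|E|)^{-1}e^{-\alpha d/2}$. By the last claim of the lemma, $\tr(G_{x,x})\,dE$ and the integrand of \eqref{eq-Nu} are closed one-forms.

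Given a sample, let $H'$ be the operator on $\ZM^2$ with blocks $(H_\Omega)_{x,y}$ if $x,y\in\Omega$ are not both in $\partial$, and $H_{x,y}$ otherwise. Then $\|H'-H\|_\infty\leq\epsilon$. Let $P$ be the projection onto $\ell^2(\Omega,\CM^L)$ and extend $H_\Omega$ by zero. Each row and each column of $\Omega$ meets $\partial$, so that $|\Omega|\leq M^2N^2$. For $v\in\ZM^2$, following a fixed lattice path from $0$ to $v$ shows that at most $2|v|\,|\partial|$ sites $x\in\Omega$ have $x+v\notin\Omega$. Therefore
\begin{equation}
\label{eq-Surface}
\sum_{x\in\Omega,\;y\notin\Omega}e^{-\alpha|x-y|}\;\leq\;CN\;.
\end{equation}
The boundary term $\Bb=H'P-H_\Omega$ has norm at most $C$ and rank at most $CN$, and its range is supported outside $Q_N$. The same is true for $(\one-P)H'P$.

\subsection{Insertion of a flux quantum}

\begin{lemma}
\label{lem-Gauge}
Let $S$ be a square of side $\ell$ and define $a$ from $S$ as in \eqref{eq-Flux}.

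\noindent{\rm (i)} $a(x,y)=-a(y,x)$ and $|a(x,y)|\leq C|x-y|/\ell$.

\noindent{\rm (ii)} $a(x,y)+a(y,z)+a(z,x)$ is $\ell^{-2}$ times the signed area of the part of the triangle $xyz$ in $S$.

\noindent{\rm (iii)} There is a function $u$ of modulus one with $e^{2\pi\imath a(x,y)}=u(y)/u(x)$ whenever the segment $[x,y]$ does not meet $S$.
\end{lemma}

\Proof The angle in \eqref{eq-Flux} is at most $\pi|x-y|/|x-\eta|$ in modulus, which gives (i). The three angles in (ii) add up to $2\pi$ times the winding number of the triangle around $\eta$. For (iii) put $u=1$ on $S$. For $x\notin S$ put $u(x)=\exp(\imath\ell^{-2}\int_Sd^2\eta\,\arg(x-\eta))$, with an argument that is continuous in $\eta\in S$. If $[x,y]$ misses $S$, the angle differs from $\arg(y-\eta)-\arg(x-\eta)$ by a constant multiple of $2\pi$. \eop

By (iii), if $K$ has range $M$ and $K(s)$ denotes the operator with flux parameter $s$ in $S$, then $uK(2\pi\imath)u^*=K+W$. Here $\|W\|\leq C\|K\|_\infty$ and $W=\chi W\chi$, with $\chi$ the projection onto the sites within distance $M$ of $S$. This commutes with the scaling. For several squares at mutual distance larger than $2M$ the corresponding operators $W$ simply add. If $A$ and $A+W$ have inverses $G$ and $G_W$, then
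\begin{equation}
\label{eq-T}
T\,:=\,(\one+WG)^{-1}W\,=\,W-WG_WW\;,\qquad G-G_W\,=\,GTG\;.
\end{equation}
The determinant of $\one+WG$ is that of a finite matrix, and a small change of $\mu$ merely conjugates this matrix. As $\partial_EG=G^2$, it follows that
\begin{equation}
\label{eq-dlog}
d\log\det(\one+WG)\;=\;\Tr(GTG)\,dE\;.
\end{equation}

The next lemma converts approximate periodicity into a differential inequality. For $K\in\NM_0$ set $\Pi_K(\xi)=\prod_{l=-K}^K(\xi-l)$, and let $\Delta\phi(s)=\phi(s+2\pi\imath)-\phi(s)$.

\begin{lemma}
\label{lem-Contour}
For $R\geq1$ there are complex measures $\lambda,\lambda'$ on the disc $|s|\leq R+\pi$, of total variation at most $C_Ke^{-(K+1)R}$ and $C_K$ respectively, such that for all $\phi$ holomorphic near the disc $|s|\leq R+3\pi$
$$
\Pi_K(\partial_s)\phi(0)\;=\;\int\phi\;d\lambda\,+\int\Delta\phi\;d\lambda'\;.
$$
\end{lemma}

\Proof The function $k(s)=(2\sinh\frac s2)^{-2K-2}$ is $2\pi\imath$-periodic. The substitution $w=e^s-1$ shows that $k(s)e^{\xi s}$ has the residue $\binom{\xi+K}{2K+1}=\Pi_K(\xi)/(2K+1)!$ at $0$. Hence $k\phi$ has the residue $\Pi_K(\partial_s)\phi(0)/(2K+1)!$ there. Now integrate $k\phi$ over the boundary of the rectangle $|\Re e\,s|\leq R$, $|\Im m\,s|\leq\pi$. On the vertical sides $|k|\leq C_Ke^{-(K+1)R}$. The two horizontal sides combine to an integral of $k\,\Delta\phi$ over the lower one, where $|k(t-\imath\pi)|=(2\cosh\frac t2)^{-2K-2}$ is integrable. \eop

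\section{The non-Bloch Chern number}
\label{sec-Chern}

For self-adjoint operators, the charge moved by a flux quantum is known to be an index equal to the Chern number \cite{ASS,DS}. This section gives a version for gap loops with an exponentially small error.

\begin{proposition}
\label{prop-Streda}
The limit \eqref{eq-Nu} exists and is an integer $\nu$. Furthermore, let $H''$ have range $M$ with $\|H''-H\|_\infty\leq2\epsilon$. Let $S$ be a square with integer corners and sufficiently large side $\ell$, and let $P$ project onto a finite set $\Omega$ containing all sites within distance $\ell$ of $S$. Then the function
$$
q(s)\;=\;-\oint_\Gamma dE\;\Tr\big(P\,(H''(s)^\mu-E)^{-1}\big)
$$
satisfies $|q'(0)-\nu|\leq C|\Omega|e^{-c\ell}$.
\end{proposition}

\Proof By Lemma~\ref{lem-Gauge}(i) there is a $\delta_0>0$ such that Lemma~\ref{lem-CT} applies to $H''(s)$ for $|s|\leq\delta_0\ell$. There $q$ is holomorphic and $|q|\leq C|\Omega|$. Conjugation by $u$ leaves diagonal blocks unchanged, so \eqref{eq-T} and \eqref{eq-dlog} give
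$$
\Delta q(s)\;=\;\oint_\Gamma dE\;\Tr(PGTG)\;=\;2\pi\imath\,\nu_S\,-\oint_\Gamma dE\;\Tr\big((\one-P)GTG\big)\;.
$$
Here $\nu_S\in\ZM$ is the winding number of $\det(\one+WG)$ along $\Gamma$. By continuity it depends neither on $s$ nor on $H''$. The last integral is $\Oo(e^{-c\ell})$, because $T=\chi T\chi$ is bounded, has rank $\Oo(\ell^2)$ and is supported at distance at least $\ell-M$ from the complement of $\Omega$. In particular $|\nu_S|\leq C|\Omega|$. Lemma~\ref{lem-Contour} with $K=0$ and $R=\delta_0\ell/2$, applied to $q(s)-\nu_Ss$, now shows
\begin{equation}
\label{eq-qprime}
|q'(0)-\nu_S|\;\leq\;C|\Omega|e^{-c\ell}\;.
\end{equation}

It remains to identify $\nu_S$. Take $H''=H$ and the smallest admissible $\Omega$. Differentiating the resolvent gives
$$
q'(0)\;=\;\oint_\Gamma dE\sum_{x\in\Omega}\sum_{y,z}\tr\big(G_{x,y}A_{y,z}G_{z,x}\big)\,a(y,z)\;.
$$
Since $AG=GA=\one$ and $a(x,x)=0$, one may replace $a(y,z)$ by $a(x,y)+a(y,z)+a(z,x)$. By Lemma~\ref{lem-Gauge}(ii) this equals
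$$
\frac{1_S(x)}{2\ell^2}\,\big((y-x)_1(z-x)_2-(y-x)_2(z-x)_1\big)\;,
$$
unless the triangle meets the boundary of $S$. A triangle of diameter $d$ does so for $\Oo(d(\ell+d))$ positions of $x$, and then causes an error $\Oo(\ell^{-2}d^2e^{-\alpha d})$. These errors sum to $\Oo(\ell^{-1})$. As $\nabla_k$ is a derivation,
$$
\sum_{y,z}(y-x)_1(z-x)_2\,G_{x,y}A_{y,z}G_{z,x}\;=\;-(\nabla_1G\,A\,\nabla_2G)_{x,x}\;=\;-(G\,\nabla_1A\,G\,\nabla_2A\,G)_{x,x}\;.
$$
Thus $\nu_S$ is, up to $\Oo(\ell^{-1})$, the average over $S$ of the bounded function of $x$ which is averaged in \eqref{eq-Nu}. This average changes by $\Oo(\ell^{-1})$ when $S$ is shifted or enlarged by one unit. Hence the integers $\nu_S$ agree for all large squares, and their common value is the limit \eqref{eq-Nu}. Together with \eqref{eq-qprime} this proves the claim. \eop

\begin{remark}
{\rm For translation invariant $H$, the Fourier transform turns $\nabla_j$ into $-\imath\partial_{k_j}$. With $\omega_j=\mathfrak a^{-1}\partial_{k_j}\mathfrak a$, formula \eqref{eq-Nu} becomes $\nu=\frac1{8\pi^2}\oint dE\int d^2k\;\tr(\mathfrak a^{-1}[\omega_1,\omega_2])$. Along $\Gamma$ one has $\mathfrak a^{-1}\partial_t\mathfrak a=-\dot E\,\mathfrak a^{-1}-\imath\dot\mu_1\omega_1-\imath\dot\mu_2\omega_2$, and the last two terms drop out of $\tr((\mathfrak a^{-1}d\mathfrak a)^3)$. This gives \eqref{eq-W3}, for the orientation $(t,k_1,k_2)$.}
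\hfill$\diamond$
\end{remark}

\section{The boundary determinant}
\label{sec-Det}

Fix an open $U\supset\gamma$, an $n\in\NM$ and a sample. No assumption on $\nu$ is made in this section. By Lemma~\ref{lem-Gauge}(i) there is a $\delta=\delta_n>0$ such that on the polydisc
$$
\Pp\;=\;\{\tau\in\CM^m\,:\,|\tau|\leq\delta N\}\;,\qquad|\tau|=\max_j|\tau_j|\;,
$$
both $\|H'(\tau)-H'\|_\infty$ and $\|H_\Omega(\tau)-H_\Omega\|_\infty$ are at most $\epsilon$. From now on $A=H'(\tau)^\mu-E$ and $G=A^{-1}$. The constants of Lemma~\ref{lem-CT} apply to these operators and do not depend on $n$.

\subsection{Division by the bulk factor}

Choose points $(E_i,\mu_i)$, $i=0,\ldots,i_2$, in their order along $\Gamma_0$ followed by $\Gamma$. The first is $(E_0,0)$, and $\Gamma$ starts at the index $i_1$ and ends at $i_2$. Let $D_i$ be the open disc of radius $r<\frac14$ around $E_i$, and $kD_i$ the concentric disc of radius $kr$. For small $r$ and a fine subdivision one has:
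\begin{itemize}
\item the piece of the path from the $i$th point to the next one stays in $D_i\times\{|\mu-\mu_i|<r\}$;
\item $4D_i\times\{|\mu-\mu_i|<r\}\subset\Kk$ for all $i$, and $4D_i\subset U$ for $i\geq i_1$.
\end{itemize}
For $E\in4D_i$ and $\tau\in\Pp$ define
\begin{align*}
\beta_i(E,\tau)&\;=\;L|\Omega|\log(-E_0)+\Tr\big(P\log(\one-H'(\tau)/E_0)\big)-\int_{(E_0,0)}^{(E,\mu_i)}\Tr(PG)\,dE'\;,\\
f_i(E,\tau)&\;=\;e^{-\beta_i(E,\tau)}\,\det(H_\Omega(\tau)-E)\;.
\end{align*}
The integral follows the path up to $(E_i,\mu_i)$ and then a straight segment. These functions are holomorphic, and the zeros of $f_i(\,\cdot\,,\tau)$ are the eigenvalues of $H_\Omega(\tau)$ in $4D_i$. Because the integrand is closed, $f_i=f_{i+1}$ on $4D_i\cap4D_{i+1}$. The next result is a one-sided Szeg\H{o} estimate, in the spirit of Widom's operator-theoretic approach \cite{Wid2}.

\begin{proposition}
\label{prop-Upper}
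There is a constant $C_0$ such that for all $\tau\in\Pp$, $E\in4D_i$ and all matrices $Z$ on $\Ran(P)$
\begin{equation}
\label{eq-Upper}
\big|e^{-\beta_i(E,\tau)}\det(H_\Omega(\tau)^{\mu_i}-E+Z)\big|\;\leq\;e^{C_0(N+\|Z\|_1)}\;.
\end{equation}
In particular $|f_i|\leq e^{C_0N}$. Moreover, $|f_0|\geq e^{-C_0N}$ on $4D_0\times\Pp$.
\end{proposition}

\Proof Consider the path of invertible operators $A(t)$ which first runs through $sH'(\tau)-E_0$ with $s\in[0,1]$ and then through $H'(\tau)^\mu-E'$ along the path defining $\beta_i$. Its length is bounded, and the inverses $G(t)$ decay as in Lemma~\ref{lem-CT}. On $\Ran(P)$ solve
$$
\dot Y\;=\;(P\dot AGP)\,Y\;,\qquad Y(0)=-E_0\;.
$$
Then $\|Y^{-1}\|\leq C$. The difference $\Xi=PAP-Y$ vanishes initially and satisfies
$$
\dot\Xi\;=\;(P\dot AGP)\,\Xi+P\dot AG(\one-P)AP\;.
$$
The last term is bounded and has rank $\Oo(N)$, so that $\|\Xi\|_1\leq CN$ by Gr\"onwall's inequality. At the end point, the matrix in \eqref{eq-Upper} thus differs from $Y$ by at most $CN+\|Z\|_1$ in trace norm. As $|\det(\one+X)|\leq e^{\|X\|_1}$, its determinant is bounded by $|\det Y|\,e^{C(N+\|Z\|_1)}$.

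Next, $\partial_{\mu_k}A=\nabla_kA$ gives
$$
\log\det Y\;=\;L|\Omega|\log(-E_0)+\int dt\;\Tr(P\dot AG)\;=\;\beta_i+\sum_{k=1,2}\int dt\;\dot\mu_k\,w_k\;,\qquad w_k=\Tr(P\,\nabla_kA\,G)\;.
$$
So \eqref{eq-Upper} follows if $|w_k|\leq CN$. Initially $w_k=0$. The diagonal blocks of $\nabla_k(\dot AG)=\nabla_k\dot A\,G-\dot AG\,\nabla_kA\,G$ vanish, and therefore
$$
\dot w_k\;=\;\Tr\big(P\,[\dot AG,\nabla_kA\,G]\big)\;.
$$
One has $\Tr(P[X,X'])=\Tr(PX(\one-P)X')-\Tr(PX'(\one-P)X)$, so $|\dot w_k|\leq CN$ by \eqref{eq-Surface}.

On $4D_0$ one has $|E|\geq2M_1$, and expanding the logarithms yields
$$
\log f_0\;=\;\sum_{k\geq1}\frac{1}{kE^k}\,\Tr\big(PH'(\tau)^kP-H_\Omega(\tau)^k\big)\;.
$$
Telescoping bounds the $k$th trace by $kM_1^{k-1}\|\Bb(\tau)\|_1\leq CkM_1^{k-1}N$. This gives the lower bound. \eop

\begin{corollary}
\label{coro-L1}
There is a constant $C_1$ such that for all $i$ and $\tau\in\Pp$ the mean of $C_0N-\log|f_i(\,\cdot\,,\tau)|$ over $2D_i$ is at most $C_1N$. Furthermore, $H_\Omega(\tau)$ has at most $CN$ eigenvalues in the neighborhood $\bigcup_iD_i$ of $\gamma$.
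\end{corollary}

\Proof The function $w_i=C_0N-\log|f_i|$ is non-negative and superharmonic on $4D_i$. Suppose that $w_i(E')\leq bN$ for some $E'\in D_i$, which is true for $i=0$ and $b=2C_0$. The disc of radius $3r$ around $E'$ contains $2D_i$ and lies in $4D_i$. Hence the integral of $w_i$ over $2D_i$ is at most $9\pi r^2bN$, and by Jensen's formula $f_i$ has at most $bN/\log\frac32$ zeros in $D_i$. As $D_{i+1}\subset2D_i$, there is a point of $D_{i+1}$ where $w_{i+1}\leq9bN$. Now iterate. \eop

The discs $D_{i_1}$ and $D_{i_2}$ coincide, but the functions defined on them do not.

\begin{corollary}
\label{coro-Monodromy}
For $|\tau|\leq5$, $E\in4D_{i_1}$ and large $N$,
$$
f_{i_2}(E,\tau)\;=\;\kappa\;e^{-\nu\sum_j\tau_j}\;e^{\varepsilon(\tau)}\,f_{i_1}(E,\tau)\;,
$$
with a number $\kappa\neq0$ and a holomorphic function $\varepsilon$ satisfying $|\varepsilon(\tau)|\leq e^{-c_nN}$.
\end{corollary}

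\Proof The difference $\beta_{i_2}-\beta_{i_1}=-\oint_\Gamma dE\,\Tr(PG)$ depends only on $\tau$. By Proposition~\ref{prop-Streda} with $H''=H'(\tau)$ and $S=S_j$, each of its partial derivatives is $\nu+\Oo(N^2e^{-c\ell})$. \eop

\subsection{Flux quanta in many squares}

Let $\Delta_j$ be the difference operator $\Delta$ in the variable $\tau_j$, and $\Delta_J=\prod_{j\in J}\Delta_j$ for $J\subset\{1,\ldots,m\}$. The point of the next bound is that every square contributes its own small factor.

\begin{proposition}
\label{prop-Diff}
For large $N$, all $J$, $E\in4D_i$ and $\tau\in\frac12\Pp$,
$$
|\Delta_Jf_i(E,\tau)|\;\leq\;C_n\,e^{C_0N}\,e^{-|J|\alpha\ell/4}\;.
$$
\end{proposition}

\Proof Fix $\tau$ and let $\sigma\in\{0,1\}^m$. By Lemma~\ref{lem-Gauge}(iii), replacing $\tau$ by $\tau+2\pi\imath\sigma$ amounts, up to a gauge transformation, to adding $W_\sigma=\sum_j\sigma_jW_j$ to $A$. Here $W_j=\chi_jW_j\chi_j$ is supported within distance $M$ of $S_j$. Since $H_\Omega$ and $H'$ agree there, the same $W_\sigma$ is added to $\widehat A=H_\Omega(\tau)^\mu-EP$. Let $T_\sigma$ be given by \eqref{eq-T} with $W=W_\sigma$, and write $\Bb$ for $\Bb(\tau)^\mu$.

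From $AP=\widehat A+\Bb$ one gets $W_\sigma=W_\sigma G(\widehat A+\Bb)$, and thus
$$
\widehat A+W_\sigma\;=\;(\one+W_\sigma G)\,(\widehat A+T_\sigma G\Bb)\;.
$$
Both $\beta_i(E,\tau+2\pi\imath\sigma)-\beta_i(E,\tau)$ and $\log\det(\one+W_\sigma G)$ are obtained by integrating from $E'=-\infty$, first along the ray and then along the path defining $\beta_i$. By \eqref{eq-T} and \eqref{eq-dlog}, the integrands are $\Tr(PGT_\sigma G)$ and $\Tr(GT_\sigma G)$ respectively. Taking determinants on $\Ran(P)$ therefore leads to
\begin{equation}
\label{eq-Exact}
f_i(E,\tau+2\pi\imath\sigma)\;=\;e^{-\beta_i(E,\tau)}\,\det(\widehat A+T_\sigma G\Bb)\;\exp\Big(\int_{-\infty}^{(E,\mu_i)}dE'\;\Tr\big((\one-P)GT_\sigma G\big)\Big)\;.
\end{equation}

Now $T_\sigma$ is interpolated by a multiple scattering formula. Let $T_j=(\one+W_jG)^{-1}W_j$. It satisfies $T_j=\chi_jT_j\chi_j$ and $\|T_j\|\leq C$ by \eqref{eq-T}. For $t\in\CM^m$ put
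$$
T^d(t)=\sum_jt_jT_j\;,\qquad G^o=\sum_{j\neq k}\chi_jG\chi_k\;,\qquad T(t)=\big(\one+T^d(t)G^o\big)^{-1}T^d(t)\;.
$$
With $G^d=\sum_j\chi_jG\chi_j$ one has $\one+W_\sigma(G^d+G^o)=(\one+W_\sigma G^d)(\one+T^d(\sigma)G^o)$, which shows $T(\sigma)=T_\sigma$. The squares are at mutual distance at least $\ell$, so $\|G^o\|\leq Ce^{-\alpha\ell/2}$. Set $R=e^{\alpha\ell/4}$. For large $N$ it follows that $T(t)$ is holomorphic on $|t|\leq R$, with norm at most $CR$ and rank $\Oo(N^2)$.

The squares are at distance at least $2\ell$ from the complement of $Q_N$, which supports the ranges of $\Bb$ and $\one-P$. Hence for $|t|\leq R$
$$
\|T(t)G\Bb\|_1\,\leq\,CN^2Re^{-\alpha\ell}\;,\qquad\big|\Tr\big((\one-P)GT(t)G\big)\big|\,\leq\,CN^2Re^{-\alpha\ell}(1+|E'|)^{-2}\;.
$$
For large $N$, the first quantity and the integral of the second are at most $1$. Let $g(t)$ be the right side of \eqref{eq-Exact} with $T(t)$ in place of $T_\sigma$. Then $g$ is holomorphic on $|t|\leq R$, and $|g|\leq e^{C_0(N+1)+1}$ by \eqref{eq-Upper}. Finally, $\Delta_Jf_i(E,\tau)$ is the integral of $\prod_{j\in J}\partial_{t_j}\,g$ over $[0,1]^J$, with the other $t_j$ equal to zero. Cauchy's estimate bounds it by $(R-1)^{-|J|}\sup|g|$. \eop

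\subsection{An approximate differential equation}

\begin{proposition}
\label{prop-PDE}
One can choose $n$ and $K$ such that the polynomial $p_0(\xi)=\prod_{j=1}^m\Pi_K(\xi_j)$ satisfies, for large $N$, all samples, $E\in4D_i$ and $|\tau|\leq5$,
$$
|p_0(\partial_\tau)f_i(E,\tau)|\;\leq\;e^{-(C_1+1)N}\;.
$$
\end{proposition}

\Proof The constants $\alpha$, $C_0$ and $C_1$ do not depend on $n$. Choose $n$ with $\alpha n/16>C_0+C_1+1$, and then $K$ with $(K+1)\delta_n\geq\alpha$. Apply Lemma~\ref{lem-Contour} with $R=\delta_nN/4$ in each of the $m$ variables. Then $e^{-(K+1)R}\leq e^{-\alpha\ell/4}$, and Proposition~\ref{prop-Diff} gives
$$
|p_0(\partial_\tau)f_i|\;\leq\;C_n\sum_Je^{-(m-|J|)\alpha\ell/4}\,\sup_{\frac12\Pp}|\Delta_Jf_i|\;\leq\;C_n\,e^{C_0N-m\alpha\ell/4}\;.
$$
As $m\ell\geq nN/4-m$, the claim follows. \eop

\section{Construction of topological eigenvalues}
\label{sec-Eigen}

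From here on $n$ and $K$ are those of Proposition~\ref{prop-PDE}. The standard facts on subharmonic functions used below can be found in \cite{Ran} and in Theorem~4.1.9 of \cite{Hor}. The latter says the following. A sequence of subharmonic functions on a domain which is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$. If $v_N\to u$ in $L^1_{\rm loc}$ with $u$ continuous, then $\limsup_N\sup(v_N-u)\leq0$ on compact sets (Hartogs' lemma).

\subsection{Generic fluxes}

For $\theta\in[-\pi,\pi]^m$ and $0<\rho\leq1$, the non-negative quantity
$$
\Phi_i(\theta,\rho)\;=\;\int_{2D_i}d^2E\;\Big(\max_{|\tau-\imath\theta|\leq\rho}\log|f_i(E,\tau)|\,-\,\log|f_i(E,\imath\theta)|\Big)
$$
measures how much smaller $f_i$ is at $\imath\theta$ than at nearby complex fluxes.

\begin{lemma}
\label{lem-Generic}
For large $N$, the integral of $\Phi_i(\theta,\rho)$ over $\theta\in[-\pi,\pi]^m$ is at most $C_nN\rho^{1/2}$.
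\end{lemma}

\Proof First let $w\leq0$ be subharmonic near the disc $|s|\leq20$. By the Poisson-Jensen formula and Harnack's inequality, $w(s)=\int\log|s-\zeta|\,\lambda(d\zeta)+\tilde w(s)$ on $|s|<10$. Here $\lambda$ is a positive measure of mass at most $C|w(0)|$, and $\tilde w$ is harmonic with gradient at most $C|w(0)|$ on $|s|\leq5$. For $|s-\imath\vartheta|\leq\rho$ one has
$$
\log|s-\zeta|-\log|\imath\vartheta-\zeta|\;\leq\;\log\Big(1+\frac{\rho}{|\imath\vartheta-\zeta|}\Big)\;\leq\;\frac{\rho^{1/2}}{|\vartheta-\Im m\,\zeta|^{1/2}}\;,
$$
and therefore
\begin{equation}
\label{eq-OneVar}
\int_{-\pi}^\pi d\vartheta\;\Big(\max_{|s-\imath\vartheta|\leq\rho}w(s)-w(\imath\vartheta)\Big)\;\leq\;C\rho^{1/2}\,|w(0)|\;.
\end{equation}
Now let $w_j(E,\tau)$ be the maximum of $\log|f_i|-C_0N$ when each of the first $j$ coordinates of $\tau$ is varied by at most $\rho$. The integrand of $\Phi_i$ is $\sum_{j=0}^{m-1}(w_{j+1}-w_j)$. The function $w_j\leq0$ is subharmonic in $\tau_{j+1}$, so \eqref{eq-OneVar} applies to the $j$th summand. Finally $|w_j|\leq C_0N-\log|f_i|$, and by Corollary~\ref{coro-L1} the integral of this over $2D_i$ is at most $CN$ for every $\tau$. \eop

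\subsection{The ideal of negligible operators}

\noindent{\bf Proof} of Theorem~\ref{thm-Main}. Suppose that no $c$ and $N_0$ work for the chosen $n$. Then there is a sequence of samples with $N\to\infty$ and numbers $c_N\to0$ such that the set of $\theta$ with fewer than $c_NN$ eigenvalues in $U$ has measure larger than $e^{-c_NN}$. Put $\rho=N^{-4}e^{-2c_NN}$, so that $\rho=e^{-o(N)}$. By Lemma~\ref{lem-Generic} and Markov's inequality, this set contains for large $N$ a point $\theta=\theta_N$ with $\Phi_i(\theta,\rho)\leq1$ for all $i$.

Let $i_1\leq i\leq i_2$. By Proposition~\ref{prop-Upper} and Corollary~\ref{coro-L1}, along a subsequence $N^{-1}\log|f_i(\,\cdot\,,\imath\theta)|$ converges in $L^1_{\rm loc}(4D_i)$ to some $u_i$. There are only $o(N)$ zeros in $4D_i\subset U$, so $u_i$ is harmonic. Moreover, $u_i=u_{i+1}$ on overlaps, and $u_i(E_i)\geq-C_1$ by Corollary~\ref{coro-L1} and the mean value property. As $\Phi_i\leq1$, the subharmonic functions $N^{-1}\max_{|\tau-\imath\theta|\leq\rho}\log|f_i(\,\cdot\,,\tau)|$ also converge to $u_i$ in $L^1(2D_i)$. Hartogs' lemma shows
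\begin{equation}
\label{eq-Hartogs}
|f_i(E,\tau)|\;\leq\;e^{N(u_i(E)+o(1))}\qquad\mbox{for }|\tau-\imath\theta|\leq\rho\;,
\end{equation}
locally uniformly in $E\in2D_i$. Derivatives in $\tau$ of any fixed order cost only factors $C\rho^{-k}=e^{o(N)}$. They thus obey the same bound for $|\tau-\imath\theta|\leq s\rho$, with any fixed $s<1$.

Let $I_i$ be the set of polynomials $p\in\CM[\xi_1,\ldots,\xi_m]$ for which there are $s\in(0,1)$ and $\eta>0$ such that for large $N$
\begin{equation}
\label{eq-Negligible}
|p(\partial_\tau)f_i(E,\tau)|\;\leq\;e^{N(u_i(E)-\eta)}\qquad\mbox{for }E\in D_i\,,\;\;|\tau-\imath\theta|\leq s\rho\;.
\end{equation}
By Cauchy's estimate, $I_i$ is an ideal. It does not contain $1$, by the definition of $u_i$. Three further properties are needed.

{\it The ideal does not depend on $i$.} Suppose that the bound in \eqref{eq-Negligible} is known only for $E$ in some small disc contained in $D_i$. The functions
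$$
v_N(E)\;=\;N^{-1}\max_{|\tau-\imath\theta|\leq s\rho}\log|p(\partial_\tau)f_i(E,\tau)|\,-\,u_i(E)
$$
are subharmonic, {\it because $u_i$ is harmonic}. They are at most $o(1)$ on compact subsets of $2D_i$ and at most $-\eta$ on the small disc. By the two-constants theorem there is an $\eta'>0$ with $v_N\leq-\eta'$ on $D_i$ for large $N$, so that $p\in I_i$. Applying this to a disc in $D_i\cap D_{i+1}$ gives $I_i=I_{i+1}$. Denote the common ideal by $I$.

{\it The ideal contains $p_0$.} On a small disc around $E_i$ one has $u_i>-C_1-\frac12$. There \eqref{eq-Negligible} holds for $p_0$ by Proposition~\ref{prop-PDE}, and this suffices as just shown.

{\it The ideal is invariant under a translation.} Let $\vec\nu=(\nu,\ldots,\nu)$. Corollary~\ref{coro-Monodromy} implies that $u_{i_2}=u_{i_1}+\lim N^{-1}\log|\kappa|$ and that
$$
p(\partial_\tau)f_{i_2}\;=\;\kappa\,e^{-\nu\sum_j\tau_j}\Big(p(\partial_\tau-\vec\nu)f_{i_1}+p(\partial_\tau-\vec\nu)\big((e^\varepsilon-1)f_{i_1}\big)\Big)\;.
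$$
By \eqref{eq-Hartogs} and Cauchy's estimate, the last term in the parentheses is at most $e^{N(u_{i_1}-c_n+o(1))}$. Hence $p\in I_{i_2}$ implies $p(\,\cdot-\vec\nu)\in I_{i_1}$.

In conclusion, the proper ideal $I$ contains $p_0(\,\cdot-k\vec\nu)$ for all $k\in\NM$. By Hilbert's Nullstellensatz these polynomials have a common zero $\zeta\in\CM^m$. But $k\mapsto p_0(\zeta-k\vec\nu)$ is a polynomial with leading coefficient $(-\nu)^{m(2K+1)}\neq0$, so it has only finitely many zeros. This contradiction proves the theorem. \eop

\noindent{\bf Proof} of Theorem~\ref{thm-Random}. Let $c$ be as in Theorem~\ref{thm-Main} and call a matrix bad if it has fewer than $cN$ eigenvalues in $U$. Put $t=e^{-cN/(2m)}$. For $\theta\in[0,t]^m$, the map $H_\Omega\mapsto H_\Omega(\imath\theta)$ rotates each of $\Oo(N^2)$ bond variables by an angle at most $C_nt/N$. By independence, it changes the law of $H_\Omega$ by at most $C_n\omega Nt$ in total variation. Averaging over $\theta\in[0,t]^m$ and applying Theorem~\ref{thm-Main} to each realization shows that $H_\Omega$ is bad with probability at most $t^{-m}e^{-cN}+C_n\omega Nt$. The claim follows after decreasing $c$. \eop

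\section{Boundary conditions without eigenvalues near the loop}
\label{sec-Gapped}

In both constructions $\Omega=Q_{N+w'}$ with a large constant $w'$, and $\partial=\Omega\setminus Q_N$. The outer part of this frame is decoupled from the rest and serves as a supply of auxiliary orbitals. By increasing $w'$ and $M$, any bounded number of them is available near each boundary site.

\subsection{Vanishing Chern number}

\noindent{\bf Proof} of Theorem~\ref{thm-Converse}. Here $\mu$ is a continuous function of $E\in\gamma$, and $\mathfrak a$ in \eqref{eq-W3} maps the three-torus $\gamma\times\TM^2$ to ${\rm GL}(L,\CM)$. The winding numbers of $\det\mathfrak a$ in $k_1$ and $k_2$ are locally constant on $\Rr$ and vanish for large $E$, hence on $\Rr_\infty$. So $\det\mathfrak a$ is homotopic to a function of $E$ alone. Write $\mathfrak a=\mathfrak a'\,{\rm diag}(\det\mathfrak a,1,\ldots,1)$. The integral \eqref{eq-W3} is additive under products, so it vanishes for $\mathfrak a'$. For $L\geq2$ the group ${\rm SL}(L,\CM)$ is $2$-connected with $\pi_3=\ZM$, and by Hopf's theorem this integral classifies maps from a three-torus into it. Thus $\mathfrak a'$ is null-homotopic, as is trivially true for $L=1$. Altogether there is a homotopy $\mathfrak a_s$ of invertible functions from $\mathfrak a_0=\mathfrak a$ to a function $\mathfrak a_1$ independent of $k$. Let $4b>0$ be a lower bound on all their singular values.

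Since $\gamma$ has zero area, the functions $(E-\lambda)^{-1}$ with $\lambda\notin\gamma$ span a dense subspace of $C(\gamma)$ by the Hartogs-Rosenthal theorem \cite{Gam}. Combine this with Fej\'er's theorem in $k$ and linear interpolation in $s$. One obtains finitely many Lipschitz matrix functions $c_{v,\lambda}(s)$ with $c_{v,\lambda}(0)=0$ such that
$$
\mathfrak b_s(E,k)\;=\;\mathfrak a(E,k)+\sum_{v,\lambda}\frac{c_{v,\lambda}(s)}{E-\lambda}\;e^{v\cdot(\mu(E)+\imath k)}
$$
is uniformly within $b$ of $\mathfrak a_s$. Let the integer $M_0$ bound the range of $H$ and all $|v|$ that occur. Let $s(x)\in[0,1]$ be $\frac1w$-Lipschitz, equal to $0$ on $Q_{N+M_0}$ and to $1$ outside $\Omega_0=Q_{N+M_0+w}$. Define an operator on $\ZM^2$ by
$$
\Aa_{x,y}\;=\;(H-E)_{x,y}+\sum_\lambda\frac{c_{y-x,\lambda}(s(x))}{E-\lambda}\;.
$$
Take a partition of unity $\sum_l\phi_l^2=1$ with bounded overlap, supports of diameter $\Oo(w^{1/2})$ and Lipschitz constants $\Oo(w^{-1/2})$. On each support, the scaled operator $\Aa^{\mu}$ with $\mu=\mu(E)$ agrees up to $\Oo(w^{-1/2})$ with a translation invariant operator of symbol $\mathfrak b_s$. Commuting it with the $\phi_l$ yields $\|\Aa^\mu\psi\|\geq(3b-Cw^{-1/2})\|\psi\|\geq2b\|\psi\|$, for a large $w$ independent of $N$. Let $P_0$ project onto $\Omega_0$. The rows of $\Aa^\mu$ outside $\Omega_0$ are those of $\mathfrak b_1$, which is within $b$ of an on-site operator. So $\|(\one-P_0)\Aa^\mu P_0\|\leq b$, and the matrix $P_0\Aa^\mu P_0$ has an inverse of norm at most $1/b$.

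It remains to remove the dependence on $E$. Keep $H$ on $\Omega_0$. For each $\lambda$ and each $x\in\Omega_0$ with $s(x)>0$, choose a separate site $x_\lambda\in\Omega\setminus\Omega_0$ at bounded distance from $x$ and set
$$
(H_\Omega)_{x_\lambda,x_\lambda}=\lambda\,\one\;,\qquad(H_\Omega)_{x,x_\lambda}=\one\;,\qquad(H_\Omega)_{x_\lambda,y}=c_{y-x,\lambda}(s(x))\quad\mbox{for }y\in\Omega_0\;.
$$
The unused sites are decoupled and given an energy off $\gamma$. This is a sample with $\epsilon=0$, and the Schur complement of $H_\Omega-E$ on $\Omega_0$ is $P_0\Aa P_0$. Consequently $\|(H_\Omega^{\mu(E)}-E)^{-1}\|\leq C$ uniformly in $N$ and $E\in\gamma$. Such a bound is stable under small changes of $E$ and under small perturbations of range $M$. \eop

\subsection{Tuned boundary conditions}

The next construction is an instance of pole placement by feedback, a classical idea from control theory \cite{Kai}. What has to be shown is that $\Oo(N)$ orbitals with bounded local couplings are enough. It uses Minami's estimate \cite{Min,GV} in the following form. If independent variables, uniformly distributed on $[0,1]$, are added to two diagonal entries of a self-adjoint matrix, then the corresponding $2\times2$ block of the imaginary part of the resolvent has a determinant with expectation at most $\pi^2$.

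\medskip
\noindent{\bf Proof} of Theorem~\ref{thm-Tuned}. After a shift, $\gamma=\{|E|=R\}$. Choose $d<R/5$ such that $\pm R$ are at distance at least $5d$ from $\spec(H)$. Set $U=\{||E|-R|<d\}$ and $U'=\{||E|-R|\leq4d\}$.

{\it Step 1: a hermitian sample with separated eigenvalues.} Let $M_0\in\NM$ bound the range of $H$. Let $P_0$ project onto $\Omega_0=Q_{N+M_0}$ and $\chi$ onto the frame $\Omega_0\setminus Q_N$. Put $H_0=P_0HP_0+V$, where $V$ is diagonal on $\Ran(\chi)$ with independent entries uniformly distributed on $[0,1]$. For real $\lambda\in U'$ and $\psi\in\Ran(P_0)$,
$$
d\,\|\psi\|\;\leq\;\|(H-\lambda)\psi\|\;\leq\;\|(H_0-\lambda)\psi\|+C\|\chi\psi\|\;.
$$
Hence $\|\chi\psi\|\geq c\|\psi\|$ on the spectral subspace of $H_0$ for $[\lambda-\eta,\lambda+\eta]$, if $\eta\leq d/2$. In particular, $H_0$ has $\Oo(N)$ eigenvalues $\lambda_j$ in $U'$. If the interval contains $k$ eigenvalues, then the positive matrix $\chi\,\Im m(H_0-\lambda-\imath\eta)^{-1}\chi$ has $k$ eigenvalues of size at least $c^2/(2\eta)$. Summing Minami's estimate over its principal $2\times2$ minors shows that $k(k-1)$ has expectation at most $CN^2\eta^2$. So the expected number of pairs $\lambda_j,\lambda_l$ at distance at most $\eta$ is $\Oo(N^2\eta)$, and one can fix a $V$ with $\sum_{j\neq l}|\lambda_j-\lambda_l|^{-1/2}\leq CN^2$. Then at most $CNt^{1/4}$ other eigenvalues lie within distance $t$ of any given $\lambda_j$. Integrating this against $dt/t$ over $(0,1)$ gives
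$$
|p'(\lambda_j)|\;\geq\;e^{-CN}\;,\qquad\mbox{where }p(E)=\prod_j(E-\lambda_j)\;.
$$

{\it Step 2: a B\'ezout identity.} Divide the frame into $N$ consecutive cells of bounded diameter, with projections $\chi_1,\ldots,\chi_N$. For $b\in\Ran(\chi)$ let $b(E)=\sum_lE^{-l}\chi_lb$. With two such vectors $b$ and $b'$, define
$$
g(E)\;=\;b'(E)^T(E-H_0)^{-1}b(E)\;.
$$
The residue of $g$ at $\lambda_j$ is the product of a linear form in $b$ and one in $b'$. Both have norm at least $e^{-CN}$, since the normalized eigenvector satisfies $\|\chi\psi_j\|\geq c$. Choosing the entries of $b,b'$ at random in the unit disc, a union bound provides vectors for which all these residues have modulus at least $e^{-CN}$. Then $\phi=pg$ is holomorphic on $U'$ and $|\phi(\lambda_j)|\geq e^{-CN}$.

Let $K_1$ be the Lagrange polynomial with $K_1(\lambda_j)=1/\phi(\lambda_j)$. By Step 1, $|K_1|\leq e^{CN}$ on $U'$. The function $K_0=p^{-1}-gK_1$ is holomorphic on $U'$ and satisfies $pK_0+\phi K_1=1$. Averaging over the radius yields $R_\pm$ with $2d\leq\pm(R_\pm-R)\leq3d$ and $\prod_j\min\{1,||\lambda_j|-R_\pm|\}\geq e^{-CN}$. On the circles of these radii $p^{-1}$ and $g$, and hence $K_0$, are bounded by $e^{CN}$. Truncate the Laurent series of $K_0$ to the powers between $-k$ and $k$, where $k>\deg p$ is a large multiple of $N$. The result $\widehat K_0$ satisfies
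\begin{equation}
\label{eq-Bezout}
|p\widehat K_0+\phi K_1|\;\geq\;\tfrac12\qquad\mbox{on }U\;,
\end{equation}
and all coefficients of $\widehat K_0$ and $K_1$ are bounded by $e^{CN}$. Put
$$
\Theta'=1+4\sup_U|E^{2k+1}p(E)|\;,\qquad F_0=-\Theta'E^{-2k}\widehat K_0\;,\qquad F_1=-\Theta'E^{-2k}K_1\;.
$$
Both $F_0$ and $F_1$ involve only powers $E^{-j}$ with $k\leq j\leq3k$. Their coefficients are at most $e^{CN}$, hence at most $\Theta^{k-2}$ for a large constant $\Theta$.

{\it Step 3: realization.} All auxiliary orbitals get energy $0$. A link $u\to u'$ of weight $t$ means $(H_\Omega)_{u',u}=t$. A {\it ladder} consists of two chains $u_1\to\cdots\to u_{2k}$ and $v_{2k+1}\to\cdots\to v_1$ with weights $\Theta$, together with rungs $u_l\to v_l$ and $u_l\to v_{l+1}$ of weights $t_{2l}$ and $t_{2l+1}$. Its matrix $X$ is nilpotent, and
$$
\big((E-X)^{-1}\big)_{v_1,u_1}\;=\;\sum_jt_j\,\Theta^{j-2}E^{-j}\;.
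$$
Thus there are two ladders with $|t_j|\leq1$ for which this function is $F_0$ and $F_1$ respectively. Add one orbital $o$ and two chains $y_1\to\cdots\to y_N$ and $y'_N\to\cdots\to y'_1$ with weights $1$. Link $y_l$ to the frame by the column $\chi_lb$, and the frame to $y'_l$ by the row $(\chi_lb')^T$. Finally, add links of weight $1$ from $o$ to $y_1$, from $o$ to $u_1$ of the first ladder, from $y'_1$ to $u_1$ of the second ladder, and from $v_1$ of both ladders to $o$.

Place $o$ near the first cell, $y_l$ and $y'_l$ near the $l$th cell, and $u_l$ and $v_l$ near the cell with number $\lceil lN/(2k+1)\rceil$. Then all links have bounded length and weight, and each cell carries a bounded number of orbitals. Together with $H_0$ on $\Omega_0$, this defines a sample with $\epsilon=0$. Without $o$ its matrix is block triangular, so the Schur complement formula gives, with some integer $e$,
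\begin{align*}
\det(E-H_\Omega)&\;=\;E^e\,\det(E-H_0)\,\big(E-F_0-F_1g\big)\\
&\;=\;E^e\;\frac{\det(E-H_0)}{p(E)}\;\Big(E\,p+\Theta'E^{-2k}\big(p\widehat K_0+\phi K_1\big)\Big)\;.
\end{align*}
By \eqref{eq-Bezout} and the choice of $\Theta'$, none of the three factors vanishes on $U$. \eop

\section{Applications to non-hermitian quantum systems}
\label{sec-Appl}

\subsection{The amoeba and the limiting edge spectrum}
\label{sec-Amoeba}

Let $H$ be translation invariant. Then $(E,\mu)\in\Rr$ if and only if $\mu$ lies outside the amoeba of the Laurent polynomial $\det(h(z)-E)$. The components of the complement of an amoeba are convex and are distinguished by their winding numbers \cite{FPT}. The one with vanishing winding numbers, if there is one, is called the central hole. Let $\Gg$ be the unbounded component of the open set of energies having a central hole. By convexity, $\Rr_\infty$ consists of the pairs $(E,\mu)$ with $E\in\Gg$ and $\mu$ in the central hole, and every loop in $\Gg$ lifts to a gap loop. The integrand of \eqref{eq-Nu} is a holomorphic one-form on $\Gg$, so $\nu$ is an additive function of homology classes in $\Gg$. The compact set $\Lambda=\CM\setminus\Gg$ is the bulk spectrum proposed in \cite{WSW}, with its holes filled in. The results below do not require the bulk eigenvalues to converge, which is a delicate matter \cite{XXH}.

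\begin{corollary}
For each large $N$ take a random sample as in {\rm Theorem~\ref{thm-Random}}, with fixed $M$, $\epsilon=\epsilon_N\to0$ and $\omega=e^{o(N)}$. Let $\varrho_N$ be $N^{-1}$ times the counting measure of its eigenvalues in $\Gg$. Then almost surely the $\varrho_N$ are locally bounded on $\Gg$, and every vague limit point $\varrho$ has the following properties.

\noindent{\rm (i)} The support of $\varrho$ meets every loop in $\Gg$ with $\nu\neq0$.

\noindent{\rm (ii)} Let $\Lambda$ be the disjoint union of compact sets $\Lambda_1$ and $\Lambda_2$, and suppose $\nu\neq0$ for a cycle winding once around $\Lambda_1$ and not around $\Lambda_2$. Then a connected subset of $\Lambda\cup{\rm supp}(\varrho)$ joins $\Lambda_1$ to $\Lambda_2$.
\end{corollary}

\Proof Local boundedness follows from Corollary~\ref{coro-L1} applied to constant loops. Apply Theorem~\ref{thm-Random} and the Borel-Cantelli lemma to all rational polygons in $\Gg$ with $\nu\neq0$ and their neighborhoods of small rational radius. The closures of all these neighborhoods then have positive $\varrho$-measure. This proves (i), because a loop avoiding the support can be approximated by such a polygon. If (ii) failed, the compact set $\Lambda\cup{\rm supp}(\varrho)$ would split into two disjoint compact sets containing $\Lambda_1$ and $\Lambda_2$ respectively. A cycle in its complement which winds once around the first and not around the second is homologous in $\Gg$ to the given cycle. One of its loops would have $\nu\neq0$, contradicting (i). \eop

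\subsection{The skin effect of the topological eigenstates}

Let $\psi$ be an eigenvector of a sample with eigenvalue $E\in D_i$, and set $\psi^\mu_x=e^{-\mu\cdot x}\psi_x$ with $\mu=\mu_i$. Then $A\psi^\mu=\Bb^\mu\psi^\mu$ and hence $\psi^\mu=G\Bb^\mu\psi^\mu$. The range of $\Bb$ is supported within a bounded distance of $\partial$, so Lemma~\ref{lem-CT} gives
$$
\|\psi^\mu_x\|\;\leq\;C\,e^{-\alpha\,{\rm dist}(x,\partial)/2}\,\|\psi^\mu\|\;.
$$
The same holds in the presence of the fluxes. The eigenvectors provided by Theorems~\ref{thm-Main} and \ref{thm-Random} are therefore edge states once the bulk skin effect is scaled out. Along the boundary they may still be strongly localized, and the proofs need no information on this.

\subsection{The non-hermitian Chern insulator}

The model studied in \cite{YSW} has $L=2$ and, in terms of Pauli matrices, the symbol
$$
h(e^{\imath k})\,=\,h_0(k)+\imath g(\sigma_1+\sigma_2)\;,\qquad h_0(k)\,=\,\sin k_1\,\sigma_1+\sin k_2\,\sigma_2+(m_0-\cos k_1-\cos k_2)\,\sigma_3\;.
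$$
Let $m_0\in[1,3]$ and let $g>0$ be small. The Bloch bands touch for $|m_0-2|\leq\sqrt2\,g$, so that they have no Chern numbers in this range. Nevertheless, a sharp transition for finite samples is predicted in \cite{YSW} at $m_0\approx2+g^2$.

With the scaling $\mu=(g,g)$ suggested there, Taylor expansion gives $\|h(e^{\mu+\imath k})-h_0(k)\|\leq Cg(g+|k|)$ for $k\in[-\pi,\pi]^2$. The eigenvalues of the self-adjoint matrix $h_0(k)$ have modulus at least $c(|k|+|m_0-2|)$. Hence for $|m_0-2|\geq C'g^2$ no eigenvalue meets the imaginary axis along the linear homotopy between the two symbols. The boundary of a large half-disc in the left half-plane, taken with this $\mu$, is then a gap loop. Its Chern number is that of $h_0$, namely $\pm1$ for $m_0<2$ and $0$ for $m_0>2$.

For $m_0\leq2-C'g^2$, Theorems~\ref{thm-Main} and \ref{thm-Random} thus give of order $N$ edge eigenvalues in every neighborhood of this loop, for every local boundary condition and an arbitrarily weak generic perturbation. For $m_0\geq2+C'g^2$, Theorem~\ref{thm-Converse} gives a boundary condition which is stably free of them. This locates the transition at $m_0=2+\Oo(g^2)$, well inside the range where Bloch theory makes no prediction.

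\end{document}
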